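\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Counting orbits of closed curves with simple arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed geodesics on a hyperbolic surface fall into orbits under the mapping class group. Sapir bounded the number of orbits that contain a geodesic of length at most $L$ with at most $K$ self-intersections. We give a short proof of her bound. By Gauss--Bonnet, only boundedly many maximal simple subarcs of a geodesic can be disjoint. It follows that the geodesic can be cut into $O(\sqrt K)$ simple arcs, and the count then reduces to one binomial coefficient.
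\end{abstract}

\maketitle

\section{Introduction}

\subsection{The counting problem}
Throughout, $\S$ is a compact, connected, oriented surface of Euler characteristic $\chi<0$, and $X$ is a hyperbolic metric on $\S$ for which the boundary, if there is any, is geodesic. We write $l(\gamma)$ for the length of a closed geodesic $\gamma$ and $i(\gamma,\gamma)$ for its self-intersection number. Following \cite{Sapir}, set
\begin{align*}
 \G^c(L,K)&=\{\gamma \ |\ l(\gamma)\leq L,\ i(\gamma,\gamma)\leq K\},\\
 \Oo(L,K)&=\{\Mod_\S\cdot\gamma \ |\ \gamma\in\G^c(L,K)\},
\end{align*}
where $\Mod_\S$ is the mapping class group. The union of the sets $\Oo(L,K)$ over all $L$ is denoted $\Oo(\cdot,K)$; it does not depend on $X$. The problem is to bound the size of these sets of orbits.

\subsection{Main results}
We give a new proof of the main theorem of \cite{Sapir}.

\begin{theorem}[Sapir]
\label{thm:Main}
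There are constants $d_\S$, depending only on $\S$, and $d_X$, depending only on $X$, such that for every $L>0$ and every positive integer $K$,
\[
 \#\Oo(L,K)\leq\min\left\{e^{d_\S\sqrt K\log\left(d_X\frac{L}{\sqrt K}+d_X\right)},\ e^{d_\S\sqrt K\log\left(d_\S\sqrt K\right)}\right\}.
\]
\end{theorem}

The first bound needs no mapping classes. We prove it for the geodesics themselves.

\begin{theorem}
\label{thm:Geodesics}
There is a constant $d_X\geq1$ such that, for $L$ and $K$ as above,
\[
 \#\G^c(L,K)\leq\left(d_X\frac{L}{\sqrt K}+d_X\right)^{232\chi^2\sqrt K}.
\]
\end{theorem}

\subsection{The key proposition}
Self-intersections enter the proof of Theorem \ref{thm:Geodesics} only through the following statement. An arc is called \textbf{simple} if it is parametrized injectively.

\begin{prop}
\label{prop:FewArcs}
Let $K\geq1$. Every closed geodesic $\gamma$ with $i(\gamma,\gamma)\leq K$ is a concatenation of at most $8|\chi|\sqrt K$ compact simple arcs.
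\end{prop}

\section{Background and idea of proof}

\subsection{Prior work}
Sapir's proof of Theorem \ref{thm:Main} builds a pants decomposition adapted to each curve, normalizes the twisting about it, and estimates the intersections between several kinds of subarcs \cite{Sapir}.

Stronger bounds have since been found. For closed surfaces, Aougab and Souto \cite{AS} showed that $\#\Oo(\cdot,K)\leq e^{c\sqrt K}$, using circle packings and nets in moduli space. Torkaman \cite{Torkaman} obtained a bound of the shape of Theorem \ref{thm:Geodesics} for closed surfaces, $K=\epsilon L^2$ and $L$ large, by reordering the strands of a curve according to their endpoints at infinity. With a related encoding, Parlier \cite{Parlier} bounded $\#\G^c(L,K)$ by a polynomial in $L$ times $e^{c\sqrt K}$.

Parlier's bound, combined with Lemma \ref{lem:Short} below, is the shortest earlier route to Theorem \ref{thm:Main} that we know. It pushes curves to a spine, after making a hole in $\S$ if $\S$ is closed, and orders their strands at infinity to get binary words. One then shows that the words determine the curve, injects their inversions into the deck group orbits of pairs of crossing axes, and counts the words with the generating function for partitions. The proof given here needs no spine, order at infinity or partitions, and it treats closed and bordered surfaces together. The saving comes from never encoding a crossing: only simple arcs are encoded, and for these, normal coordinates suffice. We obtain all of Theorem \ref{thm:Main}, but not the stronger bounds of \cite{AS,Parlier}.

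Several ideas are borrowed. The plan of cutting a geodesic into $O(\sqrt K)$ simple arcs, on the grounds that its non-simple pieces must often meet, goes back to Sapir's earlier paper \cite{SapirU}. That paper passes to a flat metric and proves $\#\G^c(L,K)\leq(c_XL)^{c_\S\sqrt K}$, which is too weak for the first bound in Theorem \ref{thm:Main}. Lemma \ref{lem:Code} is a form of the Birman--Series count of simple arcs \cite{BS}. Lemma \ref{lem:Short} is from \cite{AGPS}, and our proof fills in an argument of Malestein sketched in \cite[Section 2.4]{Sapir}. What we add is the short proof of Proposition \ref{prop:FewArcs} by means of maximal simple arcs, and the observation that counting the arcs by their \emph{total} length yields Theorem \ref{thm:Main}. All the lemmas are proved below.

\subsection{Conventions}
Closed geodesics are primitive; Remark \ref{rem:Iterates} deals with iterates. We view a closed geodesic of length $l$ as a unit speed, $l$-periodic map $\gamma:\R\to\S$. A \textbf{crossing} is an unordered pair of distinct times $s,t\in\R/l\Z$ with $\gamma(s)=\gamma(t)$. We use two classical facts (see \cite[Chapter 1]{Buser} and \cite{FHS}). A closed geodesic is the unique shortest curve in its free homotopy class. Its number of crossings equals $i(\gamma,\gamma)$, the least number of double points of a curve in general position in that class.

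\subsection{Idea of proof of Theorem \ref{thm:Main}}
A simple arc is described by a bounded number of integers, whose sum is at most linear in its length (Section \ref{sec:Words}). A geodesic in $\G^c(L,K)$ consists of $O(\sqrt K)$ simple arcs (Section \ref{sec:Arcs}). So it is described by $O(\sqrt K)$ non-negative integers with sum $O(L+1)$, and counting such lists gives the first bound. Every orbit in $\Oo(\cdot,K)$ contains a curve of length $O(K)$ (Section \ref{sec:Length}), so the second bound follows from the first (Section \ref{sec:Proof}).

\section{Words and simple arcs}
\label{sec:Words}

We first fix a geodesic triangulation of $\S$. Cut $\S$ into $|\chi|$ pairs of pants, and cut each of these into two right-angled hexagons. The corners give at most $6|\chi|$ points of $\S$. Join an interior point of each hexagon to all of these points that lie on its boundary. The resulting triangulation has $V\leq8|\chi|$ vertices. If it has $E$ edges, then it has at most $2E/3$ triangles, so $\chi\leq V-E/3$ and
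\[
 E\leq27|\chi|.
\]
There are only countably many closed geodesics. After moving the interior vertices slightly, keeping the edges geodesic, we may therefore assume that every closed geodesic not contained in $\partial\S$ misses the vertices. It is then transverse to the edges.

Let $\alpha$ be such a geodesic, or a subarc of one with endpoints off the edges. Its \textbf{word} $w(\alpha)$ lists the edges that $\alpha$ meets, in order, each with the direction in which it is traversed. The word of a closed geodesic $\gamma$ describes a homotopic loop in the dual graph, so it determines $\gamma$. Its number of letters satisfies
\begin{equation}
\label{eq:WordLength}
 |w(\gamma)|\leq c_X(l(\gamma)+1)
\end{equation}
for a constant $c_X$. Indeed, by compactness, a geodesic segment of length at most $1$ in the universal cover meets boundedly many lifted edges, and it meets each of them only once.

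\begin{lem}
\label{lem:Code}
To each compact simple arc $\alpha$ as above, one can assign a vector $v(\alpha)\in\Z_{\geq0}^{E+2}$ that determines $w(\alpha)$, and whose entries add up to at most $5|w(\alpha)|$.
\end{lem}

\begin{proof}
Number and orient the edges once and for all. Let $k=|w(\alpha)|$, and set $v(\alpha)=0$ if $k=0$. Otherwise, let $x_j$ be the number of points of $\alpha$ on the $j$th edge. Cutting $\S$ into its triangles doubles these points, giving $2k$ marked points. Label them $1,\dots,2k$, sorting first by edge, then by side of the edge, then by position along the edge. The arc $\alpha$ falls into $k-1$ chords, together with an initial and a final segment that have one marked end each. Let $a$ and $b$ be the labels of these two ends, and set
\[
 v(\alpha)=(x_1,\dots,x_E,a,b).
\]
The entries add up to at most $k+2k+2k$.

The $x_j$ tell us which labels lie on each side of each triangle, in what order, and which pairs of labels are glued in $\S$. The chords pair up the labels other than $a$ and $b$. They are disjoint and, being geodesic, each joins two different sides of its triangle. This forces the pairing: if the sides of a triangle carry $y_1,y_2,y_3$ chord ends, then $(y_1+y_2-y_3)/2$ chords join the first two sides, and they join the chord ends nearest to the common corner, in nested order. So we recover $w(\alpha)$ by starting at $a$, and alternately passing through an edge and following a chord, until we reach $b$.
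\end{proof}

\section{Intersection bound for the number of simple arcs}
\label{sec:Arcs}

A simple closed geodesic is a concatenation of two simple arcs. So in this section we fix a non-simple closed geodesic $\gamma$, of length $l$. It lies in the interior of $\S$.

\subsection{Maximal simple arcs}

\begin{defi}
An open interval $I\subset\R$ is \textbf{maximal} if $\gamma$ is injective on $I$ but on no larger open interval. We then call $\gamma(I)$ a \textbf{maximal simple arc}.
\end{defi}

Suppose $\gamma$ is injective on an interval that contains one of its endpoints. The interval is shorter than $l$, because $\gamma$ is not simple. As there are finitely many crossings, $\gamma$ remains injective when we extend the interval slightly past that endpoint. This has two consequences.
\begin{itemize}
 \item Every compact interval on which $\gamma$ is injective lies in a maximal interval: extend it slightly at both ends, then as far as possible to the right, and then as far as possible to the left.
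 \item If $I=(a,b)$ is maximal, then $\gamma$ is injective on neither $[a,b)$ nor $(a,b]$. That is, both $\gamma(a)$ and $\gamma(b)$ lie in $\gamma(I)$.
\end{itemize}
So a maximal simple arc is an embedded graph, obtained from a segment by gluing each end to an interior point (Figure \ref{fig:Maximal}). Its Euler characteristic is $-1$.

\begin{figure}[h!]
\centering
\begin{tikzpicture}[thick,scale=0.9]
 \draw (0,0) .. controls (0,1) and (-1.3,1) .. (-1.3,0.4)
   .. controls (-1.3,0) and (-0.6,0) .. (0,0) -- (1.4,0)
   .. controls (2,0) and (2.7,0) .. (2.7,0.4)
   .. controls (2.7,1) and (1.4,1) .. (1.4,0);
 \fill (0,0) circle (0.06) (1.4,0) circle (0.06);
 \begin{scope}[xshift=5.5cm,yshift=0.3cm]
 \draw (1.4,0) .. controls (1.4,1) and (-1,1) .. (-1,0.4)
   .. controls (-1,0) and (-0.5,0) .. (0,0) -- (1.4,0)
   .. controls (1.9,0) and (2.4,0) .. (2.4,-0.4)
   .. controls (2.4,-1) and (0,-1) .. (0,0);
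 \fill (0,0) circle (0.06) (1.4,0) circle (0.06);
 \end{scope}
\end{tikzpicture}
\caption{Two maximal simple arcs, drawn as abstract graphs. The two ends may also land at the same point.}
\label{fig:Maximal}
\end{figure}

\begin{lem}
\label{lem:Disjoint}
If $A_1,\dots,A_r$ are pairwise disjoint maximal simple arcs, then $r\leq|\chi|$.
\end{lem}

\begin{proof}
The arc $A_j$ runs straight through each of its vertices. So every angle $\theta$ between adjacent edges is at most $\pi$, and the exterior angle $\pi-\theta$ is non-negative. At a vertex of degree $d$, the exterior angles add up to $(d-2)\pi$. Since $A_j$ has two vertices of degree $3$ or one of degree $4$, all of its exterior angles together add up to $2\pi$.

Cut $\S$ along $A_1\cup\dots\cup A_r$. If one of the resulting pieces $F$ were a disc, its boundary would run along a single $A_j$, so its exterior angles would add up to at most $2\pi$. But by Gauss--Bonnet they add up to $2\pi+\operatorname{area}(F)$. Hence no piece is a disc, every piece has $\chi(F)\leq0$, and
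\[
 \chi=\sum_{j=1}^r\chi(A_j)+\sum_F\chi(F)\leq-r.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:FewArcs}}

\begin{proof}
Choose times $t_0<t_1<\dots<t_n=t_0+l$ such that $\gamma$ is injective on each $[t_{j-1},t_j]$, with $n$ as small as possible. Let $q=\lfloor n/3\rfloor$. For $j=1,\dots,q$, choose a maximal interval $I_j\supset[t_{3j-2},t_{3j-1}]$. It contains neither $t_{3j-3}$ nor $t_{3j}$, since otherwise we could merge two consecutive intervals and decrease $n$. So $I_j\subset(t_{3j-3},t_{3j})$, and the $I_j$ are pairwise disjoint modulo $l$.

Color $I_1,\dots,I_q$ so that intervals of the same color have disjoint images in $\S$, using the least possible number $c$ of colors. By Lemma \ref{lem:Disjoint}, each color is used at most $|\chi|$ times, so $q\leq|\chi|c$. No two colors can be merged, so for any two colors there is a crossing $\{s,t\}$ with $s$ of the first color and $t$ of the second. Each time has at most one color, so these crossings are distinct. Thus $\binom c2\leq K$, which gives $c\leq2\sqrt K$ because $K\geq1$. Therefore
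\[
 n\leq3q+2\leq6|\chi|\sqrt K+2\leq8|\chi|\sqrt K.\qedhere
\]
\end{proof}

\section{Length bound}
\label{sec:Length}

This is the only step that uses the mapping class group.

\begin{lem}
\label{lem:Short}
There is a constant $\rho_X$ such that, for all $K\geq1$, every orbit in $\Oo(\cdot,K)$ contains a geodesic of length at most $\rho_XK$.
\end{lem}

\begin{proof}
Represent $\gamma$ by a curve in general position in the interior of $\S$, with $k\leq K$ double points. Its image is a connected graph with $k$ vertices and $2k$ edges, or with one vertex and one edge if $k=0$. The curve runs over each edge once. Shrinking a spanning tree to a point $p$ homotopes the curve to a concatenation of $k+1$ simple loops that meet only at $p$. Discard the loops that are trivial in $\pi_1(\S,p)$, and keep one loop from each remaining class, up to inversion. We get an embedded rose $R$, and $\gamma$ is homotopic to an edge path in $R$ with at most $K+1\leq2K$ steps.

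Suppose $R$ has $m$ petals. As they are non-trivial and pairwise non-homotopic, every complementary disc has at least three sides. So there are at most $2m/3$ such discs. Then $\chi\leq1-m+2m/3$, that is, $m\leq3|\chi|+3$.

By the classification of surfaces, $R$ is determined up to $\Mod_\S$ by the cyclic order of its half-edges at $p$, together with the genus and the set of boundary circles of each complementary piece. Since $m$ is bounded, there are finitely many possibilities, independently of $K$. Fix a piecewise smooth rose realizing each one, and let $\rho_X$ be twice the length of the longest petal among them. A mapping class taking $R$ to one of these roses takes $\gamma$ to a class of length at most $\rho_XK$.
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}
\label{sec:Proof}

\subsection{Bound on the size of $\G^c(L,K)$}

\begin{proof}[Proof of Theorem \ref{thm:Geodesics}]
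Set
\[
 N=\lfloor8|\chi|\sqrt K\rfloor,\qquad D=(E+2)N,\qquad M=\lfloor5c_X(L+1)\rfloor.
\]
Since $E+2\leq29|\chi|$, we have $\sqrt K\leq D\leq232\chi^2\sqrt K$.

Let $\gamma\in\G^c(L,K)$ be a geodesic not contained in $\partial\S$. By Proposition \ref{prop:FewArcs}, it is a concatenation of compact simple arcs $\alpha_1,\dots,\alpha_n$ with $n\leq N$. These stay simple if the cut points move slightly, so we can take the cut points off the edges of the triangulation. Then $w(\gamma)=w(\alpha_1)\cdots w(\alpha_n)$. By Lemma \ref{lem:Code}, the vector
\[
 \big(v(\alpha_1),\dots,v(\alpha_n),0,\dots,0\big)\in\Z_{\geq0}^{D}
\]
determines $w(\gamma)$, and hence $\gamma$. By the same lemma and (\ref{eq:WordLength}), its entries add up to at most $M$. The number of such vectors is
\[
 \binom{M+D}{D}\leq\left(e\,\frac{M+D}{D}\right)^{D}
 \leq\left(e(5c_X+1)\Big(\frac{L}{\sqrt K}+1\Big)\right)^{232\chi^2\sqrt K}.
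\]
Doubling the base more than accounts for the at most $3|\chi|$ boundary geodesics. So we can take $d_X=2e(5c_X+1)$.
\end{proof}

\subsection{Bound on the size of $\Oo(L,K)$}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
As $\#\Oo(L,K)\leq\#\G^c(L,K)$, Theorem \ref{thm:Geodesics} gives the first bound for any $d_\S\geq232\chi^2$.

For the second, fix one hyperbolic metric $Y$ on $\S$, chosen independently of $X$, and write $\G^c_Y$ for the corresponding sets of geodesics. Applying Lemma \ref{lem:Short} and Theorem \ref{thm:Geodesics} to $Y$ gives
\[
 \#\Oo(L,K)\leq\#\Oo(\cdot,K)\leq\#\G^c_Y(\rho_YK,K)
 \leq\left(d_Y(\rho_Y+1)\sqrt K\right)^{232\chi^2\sqrt K}.
\]
So both bounds hold with $d_\S=\max\{232\chi^2,\ d_Y(\rho_Y+1)\}$.
\end{proof}

\begin{rem}
\label{rem:Iterates}
Theorem \ref{thm:Main} also holds if iterates $\delta^m$ of primitive geodesics $\delta$ are counted. The least number of double points in the class of $\delta^m$ is $m^2i(\delta,\delta)+m-1$ \cite{dGS}. So if $\delta^m$ has length at most $L$ and self-intersection number at most $K$, then $\delta\in\G^c(L,K)$ and $m\leq L/s_X$, where $s_X$ is the length of the shortest closed geodesic. The count in Theorem \ref{thm:Geodesics} is therefore multiplied by at most
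\[
 \frac{L}{s_X}\leq\left(1+\frac{L}{s_X\sqrt K}\right)^{\sqrt K},
\]
which only changes the constants. The proof of Lemma \ref{lem:Short} applies to iterates as written.
\end{rem}

\end{document}
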